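\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,hyperref,cite}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\emphdef[1]{{\textit{\textbf{#1}}}}
\newcommand{\cZ}{\mathbb{Z}}
\newcommand{\cR}{\mathbb{R}}
\newcommand{\cH}{\mathbb{H}}
\newcommand{\area}{\operatorname{area}}

\title{Untangling Graphs on Surfaces in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A drawing of a graph on a surface can be \emph{untangled} if it is homotopic to an embedding. We decide this property in optimal $O(m+n)$ time, where $n$ is the size of the drawing and $m$ is the size of the cellularly embedded graph that carries it. The algorithm is deterministic and works on every compact surface, orientable or not. The hidden constant does not depend on the surface.

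The best previous algorithm, by Colin de Verdière, Despré, and Dubois [SODA 2024], is restricted to orientable surfaces and takes $O(m+(g+b)^2n\log((g+b)n))$ time for genus~$g$ and $b$ boundary components. Our bound is new even for a single closed curve, where it improves on the $O(m+n\log n)$ algorithm of Despré and Lazarus [J.\ ACM 2019].

The main tool is a linear-time algorithm that sorts, along the circle at infinity of the universal cover, the limit points of many infinite walks with shared suffixes. We use it to find a candidate rotation system, which we then verify by computing the degree of a map between surfaces.
\end{abstract}

\section{Introduction}

We consider a graph~$G$, a compact connected surface~$S$, and a drawing~$\delta$ of~$G$ on~$S$. The question is whether $\delta$ can be \emph{untangled}, that is, deformed into an embedding by a homotopy that may move both vertices and edges. On the sphere this is planarity testing, which takes linear time~\cite{HT}. We show that linear time suffices on every surface, even when the surface is part of the input.

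As usual, $S$ is specified by a cellularly embedded graph~$H$ of size~$m$, and $\delta$ is a drawing of size~$n$ that maps the edges of~$G$ to walks in~$H$. We review earlier work before stating the results.

\paragraph*{Related work on curves on surfaces.}
Deciding whether a closed curve is homotopic to a simple one is a problem of Poincaré. Birman and Series~\cite{BS} and Cohen and Lustig~\cite{CL} approached it by comparing points at infinity through the lexicographic order of infinite words, an idea that we also use. Lazarus and Rivaud~\cite{LR} and Erickson and Whittlesey~\cite{EW} test homotopy of curves in linear time. On orientable surfaces, Despré and Lazarus~\cite{DL} decide in $O(m+n\log n)$ time whether one closed curve can be untangled. Dubois~\cite{D24} computes the minimum number of crossings of a family of closed curves in $O(m+g^2+gn\log(gn))$ time on a closed orientable surface of genus~$g$.

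\paragraph*{Related work on graphs on surfaces.}
The untangling problem for graphs is due to Colin de Verdière, Despré, and Dubois~\cite{CDD}. They solve it in $O(m+(g+b)^2n\log((g+b)n))$ time on orientable surfaces of genus~$g$ with $b$ boundary components. Their algorithm contracts a spanning forest, bundles the homotopic loops, straightens these loops in a \emph{reducing triangulation}, and calls the $O(n\log n)$ weak embedding test of Akitaya, Fulek, and T\'oth~\cite{AFT}. Recently, Dubois~\cite{D26} proved that on an orientable surface, every drawing that cannot be untangled has a subdrawing of bounded topological size with the same property. We know of no faster algorithm than that of~\cite{CDD}, and of no polynomial-time algorithm that covers non-orientable surfaces.

\paragraph*{Our results.}
We work in the word RAM model, as do~\cite{CDD,EW,LR}.

\begin{theorem}\label{T:main}
Let $H$ be a graph of size~$m$ cellularly embedded on a compact connected surface~$S$, orientable or not, possibly with boundary. Let $\delta:G\to H$ be a drawing of size~$n$. We can decide deterministically in $O(m+n)$ time whether $\delta$ can be untangled on~$S$. If so, we can compute in the same time a signed rotation system of an embedding homotopic to~$\delta$.
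\end{theorem}

The running time is linear in the size of the input, hence optimal. Taking for~$G$ a union of cycles gives a linear-time simplicity test for curves and multicurves. The algorithm of~\cite{CDD} can also output explicit walks for an untangling, in time at least quadratic in~$n$; we do not address that task.

In the plane with obstacles, we improve the $O(p^{5/2}n\log(pn))$ decision time of~\cite[Theorem~1.2]{CDD}, in the same real RAM model:

\begin{theorem}\label{T:plane}
Given a set~$P$ of $p\ge1$ points and a piecewise linear drawing of size~$n$ in $\cR^2\setminus P$, we can decide in $O(pn+p\log p)$ time whether the drawing can be untangled in $\cR^2\setminus P$.
\end{theorem}

\paragraph*{A new tool: sorting limit points.}
After a spanning tree is contracted, there may be $\Theta(g)$ homotopy classes of loops, each of length $\Theta(n)$, so we cannot afford to write them down. Instead, we extend edges of~$G$ to infinite walks, each of which is one edge followed by another walk of the family. Such a family has a description of linear size, and we show that its limit points can be sorted in linear time. A constant number of sorts reveals which loops are homotopic and how they must be arranged around the tree. No weak embedding test is needed.

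From~\cite{CDD} we borrow reducing triangulations, the bundling of homotopic loops, and the idea of anchoring each component on one non-contractible loop.

\paragraph*{Overview of the paper.}
Section~\ref{S:prelim} contains preliminaries. Sections~\ref{S:sort} to~\ref{S:verify} prove the main case:

\begin{theorem}\label{T:hyp}
Theorem~\ref{T:main} holds when $S$ has no boundary and $\chi(S)<0$.
\end{theorem}

We sort limit points in Section~\ref{S:sort} and study bundles of homotopic edges in Section~\ref{S:bundles}. Section~\ref{S:candidate} computes a candidate rotation system, and Section~\ref{S:verify} verifies it. The other surfaces are treated in Section~\ref{S:rest}, and Theorem~\ref{T:plane} is proved in Section~\ref{S:plane}.

\section{Preliminaries}\label{S:prelim}

\subsection{Drawings and rotation systems}\label{S:drawings}

Graphs may have loops and parallel edges. A \emphdef{half-edge}~$h$ is a directed edge, regarded as attached to its source; a bar denotes reversal. The \emphdef{size} of a drawing $\delta:G\to H$ is the number of vertices and edges of~$G$ plus the total length of the image walks. The graph~$H$ is given by a signed rotation system, in which marked faces contain one boundary component each. Tuples of $O(1)$ integers of magnitude $O(m+n)$ are sorted by radix sort, simultaneously for all vertices and all components of~$G$.

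Until Section~\ref{S:rest}, $S$ has no boundary. We contract a spanning tree of~$H$, so that $H$ has a single vertex~$o$. Deleting the edges dual to a spanning tree of the dual graph leaves a \emphdef{system of loops}~\cite{Epp}. These $2-\chi(S)$ loops form a basis of $H_1(S;\cZ/2)$, and they cut $S$ into a polygon in which each deleted edge joins two corners. All this takes $O(m)$ time.

We fix a lift~$\tilde o$ of~$o$ in the universal cover, and identify $\pi=\pi_1(S,o)$ with the deck group. We put $w(\gamma)=1$ if $\gamma\in\pi$ preserves orientation, and $w(\gamma)=-1$ otherwise.

Choose a local orientation of~$S$ at the image of each vertex of~$G$. This gives each edge a sign. A \emphdef{rotation system}~$\rho$ is a cyclic order of the half-edges at each vertex. Together with the signs, it determines a surface with boundary, the \emphdef{thickening} of~$G$. An \emphdef{untangling} is an embedding together with a homotopy from~$\delta$. It \emphdef{realizes}~$\rho$ if $\rho$ is its counterclockwise rotation system, the local orientations being carried along the homotopy.

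A component of~$G$ is \emphdef{essential} if one of its cycles is non-contractible under~$\delta$. An embedding of an inessential component lifts to the universal cover, so this component is planar. Conversely, a planar inessential component can be added, in a small disk, to any untangling of the other components. So once the inessential components are identified, we test them for planarity and discard them.

\subsection{Facts on surfaces}

We use the following classical facts; see~\cite{Eps,FM,ZVC}.
\begin{itemize}
\item[(S1)] A contractible simple closed curve bounds a disk. A non-contractible one is primitive, unless it bounds a Möbius band, in which case it is the square of the primitive core.
\item[(S2)] A connected subsurface with non-contractible boundary curves is $\pi_1$-injective. On an orientable surface, two disjoint homotopic non-contractible simple closed curves bound an annulus. There, a family of disjoint, pairwise non-homotopic such curves is determined up to ambient isotopy by their homotopy classes.
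\item[(S3)] A $\pi_1$-surjective map between two homeomorphic closed surfaces with $\chi\le0$ is homotopic to a homeomorphism. So is a homotopy equivalence between compact surfaces with $\chi<0$ that maps the boundary curves bijectively to the boundary curves, up to homotopy.
\end{itemize}

When $\chi(S)<0$, we fix a hyperbolic metric, so that the universal cover is the hyperbolic plane~$\cH$, with circle at infinity~$\partial\cH$. Each $\gamma\in\pi\setminus\{1\}$ fixes exactly two points of~$\partial\cH$, an attracting one~$\gamma^+$ and a repelling one~$\gamma^-$. The stabilizer of~$\gamma^+$ is infinite cyclic and also fixes~$\gamma^-$. No element maps $\gamma^+$ to~$\gamma^-$. A lift of a non-contractible closed curve has two limit points, which are preserved by lifted homotopies.

\subsection{Reducing triangulations}

Let $S$ be orientable of genus at least two. A \emphdef{reducing triangulation}~$T$~\cite{CDD} has all degrees at least eight, and its triangles are colored red and blue so that adjacent triangles have different colors. Ours have one vertex, of degree~$D$.

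A half-edge has the color of the triangle on its left. The \emphdef{turn} between two consecutive half-edges of a walk is the number, in $\{0,\dots,D-1\}$, of triangle corners between them on the left. We write $-t$ for $D-t$. Odd turns preserve the color and even turns change it.

A turn is \emphdef{bad} if it is $0$ or~$\pm1$, or if it is $\pm2$ and follows a red half-edge. A walk without bad turns is \emphdef{reduced}. A closed walk is \emphdef{strongly reduced} if it has no bad turn, is not red with all turns equal to~$3$, and is not blue with all turns equal to~$-3$. Both notions are invariant under reversal. We use three results of~\cite{CDD}.
\begin{itemize}
\item[(R1)] Homotopic reduced walks are equal \cite[Proposition~3.1]{CDD}. Thus, in the universal cover, reduced walks are simple, and two of them that diverge never meet again.
\item[(R2)] Freely homotopic non-contractible strongly reduced closed walks are equal \cite[Proposition~3.5]{CDD}.
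\item[(R3)] Given a closed walk~$C$, one computes in $O(|C|)$ time a strongly reduced closed walk~$W$ and a walk~$P$ with $C\simeq PW\bar P$ \cite[Proposition~3.8 and proof of Lemma~4.2]{CDD}. By (R1), $W$ is trivial exactly when $C$ is contractible.
\end{itemize}

\subsection{PQ-trees}

An unrooted \emphdef{PQ-tree}~\cite{BL} represents the cyclic orders of its leaves that arise from its plane embeddings. The rotation is free at P-nodes, and is fixed up to reversal at Q-nodes. A \emphdef{branch} at a node is a component of the tree minus this node. If there is no node of degree two and the nodes of degree three count as Q-nodes, then the tree is determined by the orders that it represents. We use two linear-time algorithms.
\begin{itemize}
\item[(Q1)] Given a connected graph with some vertices of degree one, called terminals, one computes a PQ-tree for the cyclic orders of the terminals over all embeddings in a disk with the terminals on the boundary, or finds that there is no such embedding. (Identify the terminals, and take the embedding tree of the resulting vertex in its block~\cite{BR}.)
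\item[(Q2)] Given two PQ-trees on the same leaves, one computes a PQ-tree for their common orders, or finds that there is none~\cite{Booth,MM}.
\end{itemize}
Given a feasible order of the terminals, an embedding is found by a planarity test, after adding a wheel whose rim visits the terminals in this order.

\section{Sorting limit points}\label{S:sort}

In this section $\chi(S)<0$. A \emphdef{walk system} consists of a finite set~$X$, a successor map $s:X\to X$, and a walk~$W_x$ in~$H$ for each $x\in X$. We require that the concatenation of these walks along each cycle of~$s$ be non-contractible. The size of the system is $|X|+\sum_x|W_x|$. The lift from~$\tilde o$ of the infinite walk $W_xW_{s(x)}W_{s^2(x)}\cdots$ converges to a point $\xi(x)\in\partial\cH$.

\begin{proposition}\label{P:sort}
Given a walk system of size~$n$, we can compute in $O(m+n)$ time the cyclic order of the points~$\xi(x)$, including the equalities between them.
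\end{proposition}

\subsection{A reducing triangulation with constant overhead}

The conversion to a reducing triangulation in~\cite[Lemma~7.1]{CDD} multiplies lengths by~$O(g)$. We first remove this factor.

\begin{lemma}\label{L:convert}
If $S$ is orientable, we can construct in $O(m)$ time a one-vertex reducing triangulation~$T$ and, for each edge of~$H$, a homotopic walk of length at most six in~$T$.
\end{lemma}
\begin{proof}
Direct the loops of a system of loops. Each gives one clockwise side and one counterclockwise side of the $4g$-gon. Two consecutive sides come from different loops, since there is only one vertex. After reversing a loop if necessary, some two consecutive sides therefore point the same way around the polygon. Number the corners $p_0,\dots,p_{4g-1}$, starting between these two sides. Give the corners \emph{heights} in $\cZ/3$ that increase by one along each directed side. Then $p_1$, $p_{4g-1}$, and~$p_0$ have three distinct heights $x$, $y$, and~$z$.

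Let $q_1=p_1$. Let $q_{j+1}$ be the first corner after~$q_j$, up to $p_{4g-1}$, whose height is neither $z$ nor that of~$q_j$. The heights of the~$q_j$ alternate between $x$ and~$y$, and the last one, $q_l$, has height~$y$. Triangulate the polygon in three steps, omitting edges that already exist:
\begin{enumerate}
\item for each $j<l$, join $q_{j+1}$ to all corners from~$q_j$ up to its own predecessor;
\item join $q_{l-1}$ to all corners from~$q_l$ to~$p_{4g-1}$;
\item join $p_0$ to $q_1,\dots,q_{l-1}$.
\end{enumerate}
Every edge joins corners of distinct heights, and every corner is within distance three of~$p_0$.

Direct the diagonals so that heights increase by one. Each triangle is then a directed cycle. Color it red if it is counterclockwise and blue otherwise. Adjacent triangles lie on opposite sides of a directed edge, so their colors differ. The vertex has degree $D=12g-6\ge18$. Finally, each edge of~$H$ joins two corners of the polygon, and we route it through~$p_0$.
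\end{proof}

\subsection{Sorting infinite words}

The next lemma adapts induced suffix sorting~\cite{KA,NZC}. Linear-time algorithms were known for trees~\cite{FLMM} and for unions of cycles~\cite{BKKP}; we need both at once.

\begin{lemma}\label{L:words}
Given maps $s:X\to X$ and $a:X\to\{1,\dots,|X|\}$, we can sort lexicographically, with ties, the infinite words $\omega(x)=a(x)a(s(x))a(s^2(x))\cdots$ in $O(|X|)$ time.
\end{lemma}
\begin{proof}
Call $x$ \emph{falling}, \emph{flat}, or \emph{rising} according to whether $\omega(s(x))$ is smaller than, equal to, or larger than~$\omega(x)$. The type depends only on the first letter of~$\omega(x)$ that differs from~$a(x)$, if there is one. So all types are found in linear time by backward propagation. Up to reversing the alphabet, at most half of the elements are rising.

The \emph{symbol} of~$x$ is the pair of $a(x)$ and its type, with falling $<$ flat $<$ rising. A smaller symbol implies a smaller word, so it suffices to sort the sequences of symbols.

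Suppose that we have a total preorder on the non-falling elements that refines the order of symbols. Its \emph{extension} to~$X$ compares symbols first, and compares two falling elements with the same symbol as their successors. This is well defined, since no cycle of~$s$ is entirely falling.

We compute the extension in linear time. Keep one queue of equivalence classes per symbol, initially holding the non-falling classes. Scan the queues in increasing order. When scanning a class, split the falling predecessors of its members by symbol, and append each part to its queue as a new class. The symbol of a falling element is at least that of its successor, so no class is appended to a queue already completed. Hence all elements are inserted, and in the right order.

First, extend the preorder given by symbols alone. This sorts the elements by their symbol sequences truncated after the first non-falling symbol. For each rising~$x$, let $x'$ be the first non-falling element strictly after~$x$. We can now sort the finite symbol sequences from $x$ to~$x'$ inclusive; let $a'(x)$ be the resulting rank. None of these sequences is a proper prefix of another. Put $s'(x)=x'$ if $x'$ is rising. Put $s'(x)=x$ if $x'$ is flat, in which case $a'(x)$ determines~$\omega(x)$.

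The words of $(s',a')$ are ordered as the words~$\omega(x)$, so one recursive call sorts the rising elements. Flat elements are sorted by their symbols. A second extension then sorts all of~$X$. The recursion halves the size, so the total time is linear.
\end{proof}

\subsection{Reduced rays}

Here $S$ is orientable and $T$ is given by Lemma~\ref{L:convert}. A \emphdef{line} is a directed lift of a non-trivial strongly reduced closed walk.

\begin{lemma}\label{L:line}
Two lines with the same forward limit point are equal.
\end{lemma}
\begin{proof}
Let $c$ generate the stabilizer of this point, with $c^+$ equal to it. By (R3), some strongly reduced closed walk~$W$ has a lift~$\ell$ whose period is~$c$. Any line~$\ell'$ converging to~$c^+$ is a lift of a closed walk freely homotopic to a positive power of~$W$. By (R2), this walk is that power, so $\ell'=\beta\ell$ for some $\beta\in\pi$. Then $\beta$ fixes~$c^+$, so it is a power of~$c$, and $\ell'=\ell$.
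\end{proof}

A \emphdef{ray} is an eventually periodic reduced infinite walk. We store its first half-edge and the run-length encoding of its turns, in the spirit of~\cite{EW,CDD}. The encoding is a linked list of \emphdef{cells}~$(t,k)$, each standing for a maximal run of $k$ turns equal to~$t$. The list ends either in a cycle or in a cell with $k=\infty$ that points to itself. Cells are never modified, so they can be shared between rays. Removing a first turn, or adding a run in front, creates $O(1)$ cells.

For finite walks, it was shown in~\cite[Section~6.1]{CDD} that adding an edge changes $O(1)$ runs. We need explicit rules.

\begin{lemma}\label{L:prepend}
Given a half-edge~$e$ and a ray~$R$, we can compute in $O(1)$ time a ray with the same origin and limit point as~$eR$ in the universal cover.
\end{lemma}
\begin{proof}
Let $R=e_1e_2\cdots$, and let $t$ be the turn from $e$ to~$e_1$. If $t$ is not bad, we return~$eR$. If $t=0$, we delete~$e_1$. Reversing the orientation of~$S$ and exchanging the colors of the triangles negates the turns and preserves the colors of the half-edges. So two cases remain.

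\emph{Case 1: $t=2$ and $e$ is red.} Let $k\in\{0,1,\dots,\infty\}$ be the length of the initial run of $3$'s in~$R$. In the universal cover, write $e=u_0v_0$ and $e_i=v_{i-1}v_i$. To the left of the walk lies a \emph{strip} of triangles $u_iv_iu_{i+1}$ and $u_{i+1}v_iv_{i+1}$, for $0\le i\le k$. The half-edges $u_iu_{i+1}$ and $v_iv_{i+1}$ are blue, and the half-edges $u_iv_i$ are red. We move the walk to the other side of the strip, so that it starts with~$u_0u_1$. Its first turns change as follows:
\begin{align}
2\;3^k\;x&\ \longmapsto\ (-3)^k\,(-2)\,(x-1) &&\text{if } x\ge4,\label{r1}\\
2\;3^k\;2\;y&\ \longmapsto\ (-3)^{k+1}\,(y-1),\label{r2}\\
2\;3^\infty&\ \longmapsto\ (-3)^\infty.\label{r3}
\end{align}
In~\eqref{r1}, the new walk starts with $u_0\dots u_{k+1}v_{k+1}$. The turn $-2$ follows a blue half-edge, and $3\le x-1\le D-3$. In~\eqref{r2}, the new walk starts with $u_0\dots u_{k+1}v_{k+2}$. The turn~$y$ followed a red half-edge, so $3\le y\le D-3$, and the turn $y-1$ follows a blue one. In all three cases the result is reduced.

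\emph{Case 2: $t=1$.} Replace $ee_1$ with the third side~$e'$ of their triangle. The color of~$e'$ is opposite to that of~$e_1$. If $t_1$ is the turn from $e_1$ to~$e_2$, then the turn from $e'$ to~$e_2$ is $t_1-1\in\{1,\dots,D-3\}$. If it is at least~$2$, we are done or in Case~1. Otherwise $t_1=2$, so $e_1$ is blue, $e'$ and~$e_2$ are red, and the next turn~$t_2$ lies in $\{3,\dots,D-3\}$. A second replacement of the same kind gives a blue half-edge followed by the turn $t_2-1$, which is not bad.
\end{proof}

A contractible closed walk in~$T$ lifts to the boundary of a unique finite integer combination of counterclockwise triangles. Its \emphdef{area} is the sum of the coefficients.

\begin{lemma}\label{L:area}
The area of a contractible closed walk~$C$ can be computed in $O(|C|)$ time.
\end{lemma}
\begin{proof}
Start with a ray all of whose turns equal~$4$, and prepend the half-edges of~$C$, last one first. Rule~\eqref{r3} is never used, and by (R1) the final ray equals the initial one. Each replacement sweeps a known number of triangles: one in Case~2, $2k+2$ in~\eqref{r1}, and $2k+3$ in~\eqref{r2}. Count them positively if they lie to the left of the replaced subwalk, and negatively otherwise. The resulting combination has boundary~$C$.
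\end{proof}

\subsection{Proof of Proposition~\ref{P:sort}}

\begin{proof}[Proof of Proposition~\ref{P:sort}]
If $S$ is non-orientable, lift the walk system to the orientation cover. This doubles its size, and all the points $\xi(x)$ are limit points of the lifted system. So assume that $S$ is orientable, and push the walks into~$T$ by Lemma~\ref{L:convert}.

Choose an element~$x_0$ on each cycle of~$s$, and apply (R3) to the closed walk read along this cycle from~$x_0$. Encode the ray~$W^\infty$ and prepend~$P$; this gives a ray~$R_{x_0}$ converging to~$\xi(x_0)$. For every other~$x$, obtain $R_x$ by prepending $W_x$ to~$R_{s(x)}$. This takes $O(n)$ time and creates $O(n)$ cells. Each step increases the largest finite run length by~$O(1)$, so all finite run lengths are~$O(n)$.

We claim that $\xi(x)=\xi(x')$ implies $R_x=R_{x'}$. Lift both rays from~$\tilde o$. Only rule~\eqref{r3} and its mirror image change the infinite tail of a ray. They move it across an infinite strip with blue sides, and applying them again moves it back across the same strip. By Lemma~\ref{L:line}, both rays thus end on the same line, or on the two sides of one such strip. In the first case they are equal by (R1). In the second case, use the notation of Lemma~\ref{L:prepend}. Truncate the ray that ends on the side $u_0u_1\cdots$ at a far vertex~$u_j$, and append~$u_jv_j$. The new turn is~$-2$ and follows a blue half-edge, so this walk is reduced. But the other ray reaches~$v_j$ through~$v_{j-1}$, contradicting (R1). This proves the claim.

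By (R1), the lifted rays form a plane tree, and by the claim its ends have distinct limit points. Their clockwise order is therefore obtained by comparing the first half-edges in clockwise order, and then the turn sequences lexicographically.

Give a cell $(t,k)$ the letter $(t,0,k)$ if the next turn is smaller than~$t$, the letter $(t,1,0)$ if $k=\infty$, and the letter $(t,2,-k)$ if the next turn is larger than~$t$. The words formed by these letters are ordered as the turn sequences. We replace the letters by their ranks and apply Lemma~\ref{L:words} to the cells.
\end{proof}

\section{Bundles of homotopic edges}\label{S:bundles}

In this section $\chi(S)\le0$, so the universal cover is an oriented plane and $\pi$ is torsion-free. We consider one essential component, still denoted by~$G$.

Choose a spanning tree~$Y$ and a lift~$\tilde Y$ of its drawing. Take the local orientations at the vertices from the plane along~$\tilde Y$. The \emphdef{label} $\gamma_h\in\pi$ of a non-tree half-edge~$h$ is such that the lift of~$h$ leaving~$\tilde Y$ arrives in~$\gamma_h\tilde Y$. Thus $\gamma_{\bar h}=\gamma_h^{-1}$, and labels are invariant under homotopy. A half-edge is \emphdef{essential} if its label is non-trivial.

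Let $L$ be the one-vertex graph with one loop for each pair $\{\gamma,\gamma^{-1}\}$ of non-trivial labels, drawn in the corresponding homotopy class. This is the loop graph of the factorization of~\cite{CDD}. A rotation system of~$L$ is a cyclic order~$\sigma$ of the non-trivial labels.

Let $G_0$ be obtained by cutting every essential edge in its middle. It is connected, and it has one terminal for each essential half-edge. A \emphdef{$\sigma$-layout} is an embedding of~$G_0$ in a disk, with the terminals on the boundary, such that:
\begin{itemize}
\item the terminals of each label form an interval, and these intervals appear in the counterclockwise order~$\sigma$;
\item the map $h\mapsto\bar h$, from the interval of~$\gamma$ to that of~$\gamma^{-1}$, reverses the order if $w(\gamma)=1$ and preserves it if $w(\gamma)=-1$.
\end{itemize}

\subsection{Untanglings and layouts}

The next lemma is a version of~\cite[Lemmas~5.4 and~5.5]{CDD} that does not assume orientability.

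\begin{lemma}\label{L:bundle}
Every untangling of~$G$ induces an untangling of~$L$ in a neighborhood of its image. If $\sigma$ is the rotation system of the latter, then a $\sigma$-layout exists. Conversely, given an untangling of~$L$ that realizes~$\sigma$, the rotation system of any $\sigma$-layout is realized by an untangling of~$G$ in a neighborhood of~$L$.
\end{lemma}
\begin{proof}
In an untangling of~$G$, contract~$Y$ to a vertex~$v$. Keeping one loop per pair of non-trivial labels gives an untangling of~$L$. Each contractible loop bounds a disk, which contains only contractible loops. A neighborhood of $v$ and these disks is a disk in which $G_0$ is embedded.

Let $h\ne h'$ have the same label $\gamma\ne1$. Their lifts from~$\tilde v$ to~$\gamma\tilde v$ bound a disk~$B$. Suppose that a vertex lies in the interior of~$B$. The lift through it of the simple closed curve~$h$ is a simple bi-infinite path that leaves~$B$ in both directions, so it passes through $\tilde v$ and~$\gamma\tilde v$. This is impossible, because these two vertices are consecutive on the only lift through them.

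Hence every essential edge that enters~$B$ at~$\tilde v$ ends at~$\gamma\tilde v$. It follows that the terminals of label~$\gamma$ form an interval. These parallel edges arrive at~$\gamma\tilde v$ in the reverse order, for the orientation of the plane. That orientation agrees with the local one at~$\gamma\tilde v$ exactly when $w(\gamma)=1$. So we have a $\sigma$-layout.

Conversely, a neighborhood of~$L$ is a disk with one band per loop. Place the layout in the disk, and join the matching terminals along the bands. This embedding has the same labels as~$\delta$, so it is homotopic to~$\delta$.
\end{proof}

\begin{lemma}\label{L:cyclic}
Suppose that $G$ can be untangled and that its labels generate a cyclic group. Then, for some~$c$, either the non-trivial labels are $c^{\pm1}$, or they are $c^{\pm1},c^{\pm2}$ and $w(c)=-1$. In the second case, $\sigma$ is $(c,c^2,c^{-2},c^{-1})$ or its reverse, and both orders are realized.
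\end{lemma}
\begin{proof}
Take a regular neighborhood of the embedded graph~$L$, and add the disks bounded by its contractible boundary curves. By (S2), the resulting subsurface has infinite cyclic fundamental group, so it is an annulus or a Möbius band. By (S1), each non-trivial label is a generator or, in a Möbius band, the square of one. Since the labels generate the group, a generator occurs.

In the second case, let $\Lambda$ be the lift of the loop~$c$ through~$\tilde v$. The lifts of the loop~$c^2$ from $c^{-2}\tilde v$ to~$\tilde v$ and from $\tilde v$ to~$c^2\tilde v$ lie on the same side of~$\Lambda$, and they do not cross. This gives the order. Since $c$ commutes with all labels, there is a homotopy from the embedding to itself in which $v$ travels around~$c$. It reverses the local orientation.
\end{proof}

\subsection{Finding a layout}

Layouts are special instances of synchronized planarity~\cite{BFR}, which is solvable in quadratic time. Here the constraints of different bundles are independent, as Dubois~\cite{D26} also found, by a different argument, for suitable depth-first trees on orientable surfaces.

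\begin{lemma}\label{L:layout}
Given the partition of the terminals by label, the signs, and~$\sigma$, we can find a $\sigma$-layout, or report that there is none, in time linear in the size of~$G$.
\end{lemma}
\begin{proof}
With two terminals, a planarity test suffices, so assume that there are more. Intersect the tree of (Q1) with the tree whose orders have the labels as intervals, in the order~$\sigma$ or its reverse. If the result is empty, there is no layout.

In the resulting tree, one side of every edge carries a single label. Indeed, suppose that one side has leaves $x,y$ with distinct labels, and that the other side has leaves $z,t$ with distinct labels. Reversing the first side gives another represented order. If the two pairs of labels coincide, then these labels alternate in one of the two orders, which is impossible. Otherwise, among the four leaves there is a triple with distinct labels that contains $x,y$, and another that contains $z,t$. The reversal changes the orientation of the first triple but not of the second, which is again impossible.

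Direct each edge away from a side that carries a single label, and away from its leaf if it has one. At a sink~$\mu$, every branch carries a single label. If $\mu$ is a P-node of degree at least four, then there can be only two labels, and one of them occupies a single branch. In that case, move $\mu$ to the midpoint of the edge leading to this branch.

Now the cyclic order of the branches at~$\mu$ is fixed up to reversal. With at least four labels, choose its direction to agree with~$\sigma$. With two labels, choose it arbitrarily, since the mirror image of a layout is then a layout. The remaining choices are made independently in the different branches.

For a label~$\gamma$ with branches $B_1,\dots,B_j$ in this order, form a tree with a Q-node whose neighbors are $\alpha,B_1,\dots,B_j,\beta$, where $\alpha$ and~$\beta$ are new leaves. Read from $\alpha$ to~$\beta$, its orders are the possible orders of the interval of~$\gamma$. Do the same for~$\gamma^{-1}$, rename each leaf $h$ as~$\bar h$, and exchange $\alpha$ with~$\beta$ if $w(\gamma)=1$. The common orders of these two trees are exactly the orders that satisfy the second condition of a layout. We find one by (Q2), for each pair $\{\gamma,\gamma^{-1}\}$. The total size of these trees is linear.
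\end{proof}

\section{Computing a candidate rotation system}\label{S:candidate}

In this section $\chi(S)<0$, and we prove:

\begin{proposition}\label{P:candidate}
In $O(m+n)$ time, we can either correctly report that $\delta$ cannot be untangled, or discard the inessential components and compute a rotation system~$\rho$ with the following property: if $\delta$ can be untangled, then some untangling realizes~$\rho$.
\end{proposition}

We describe the algorithm for one component, but each call to Proposition~\ref{P:sort} is made for all components together. Whenever the data violate a property that holds for all drawings that can be untangled, we stop and reject.

\subsection{Comparing labels locally}

Root~$Y$ at a vertex~$r$, and choose~$\tilde Y$ so that $r$ lifts to~$\tilde o$. Given a set of non-tree half-edges, attach each of them to~$Y$ as a leaf, and call the resulting tree~$Y^*$. A \emphdef{selection}~$\lambda$ assigns to each node one of the attached leaves below it, if there is any; an attached leaf selects itself. A family of selections is \emphdef{coherent} if, for each of its members~$\lambda$ and each inner node~$x$ where it is defined, we are given a child~$y$ and a member~$\lambda'$ with $\lambda(x)=\lambda'(y)$.

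An \emphdef{anchor} is a point of~$\partial\cH$ given as the limit of an infinite walk $UV^\infty$ from~$\tilde o$, where $|U|+|V|$ is at most linear in the size of the component.

\begin{lemma}\label{L:local}
Given, in each component, $O(1)$ anchors and a coherent family of $O(1)$ selections, we can compute in $O(m+n)$ total time, for every vertex~$x$, the cyclic order with ties of the following points: the anchors~$\zeta$, and the points $\gamma_{\lambda(y)}\zeta$, where $\lambda$ is a selection and $y$ is a child of~$x$.
\end{lemma}
\begin{proof}
We build a walk system with two kinds of elements, tree edges and half-edges being traversed through their images under~$\delta$.
\begin{itemize}
\item The element $(x,\zeta)$ goes from~$x$ to its parent~$x'$, and its successor is $(x',\zeta)$. At the root, it follows~$U$ and then repeats~$V$.
\item The element $(y,\lambda,\zeta)$ starts at the parent of~$y$. If $y$ is an inner node, it goes to~$y$, and its successor is $(y',\lambda',\zeta)$, where $\lambda(y)=\lambda'(y')$ is given by coherence. If $y$ is an attached leaf~$h$, it traverses~$h$, and its successor is $(x',\zeta)$, where $x'$ is the target of~$h$.
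\end{itemize}
This system has size~$O(n)$. Let $\beta_x\tilde o$ be the position of~$x$ in~$\tilde Y$. Lifted from there, the walks that start at~$x$ converge to the desired points. Proposition~\ref{P:sort} thus sorts the images of these points under~$\beta_x^{-1}$. We reverse the order if $w(\beta_x)=-1$.
\end{proof}

Let $a,b$ be two loops of a system of loops. They do not lie in a common cyclic subgroup, so the anchors $a^+,a^-,b^+$ are distinct. Two elements of~$\pi$ that agree on these three points are equal. Hence, given an element~$\beta$ in each component as a walk of linear length, Lemma~\ref{L:local} finds all half-edges with label~$\beta$. With $\beta=1$, this identifies the essential half-edges and components. We discard the other components as in Section~\ref{S:drawings}.

\subsection{The cyclic order of the labels}

Choose an essential half-edge~$h_0$, with an orientation-reversing label if possible. Take its source as the new root~$r$; this conjugates all labels. Put $c=\gamma_{h_0}$. A non-trivial label is \emphdef{special} if it fixes~$c^+$, and \emphdef{generic} otherwise. Let $<$ be the counterclockwise linear order on $\partial\cH\setminus\{c^+\}$. A generic label~$\gamma$ is a \emphdef{left} label if $\gamma c^+<c^-$, and a \emphdef{right} label otherwise.

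\begin{lemma}\label{L:order}
Consider an untangling, and read the induced order~$\sigma$ starting from~$c$.
\begin{enumerate}
\item The special labels are $c^{\pm1}$, and possibly $c^{\pm2}$ if $w(c)=-1$.
\item Let $\gamma\ne\gamma'$ be generic labels. If $\gamma c^+<\gamma'c^+$, then $\gamma$ precedes~$\gamma'$. If $\gamma c^+=\gamma'c^+$, then, up to exchanging them, $\gamma'=\gamma c^k$ with $k>0$. In that case, $\gamma$ precedes~$\gamma'$ if and only if $\gamma c^-<\gamma c^+$.
\item If $c^2$ is not a label, then $\sigma=(c,\text{left labels},c^{-1},\text{right labels})$. Otherwise, $\sigma$ is either $(c,c^2,\text{left labels},c^{-2},c^{-1})$ or $(c,c^{-1},c^{-2},\text{right labels},c^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A special label lies in a cyclic group together with~$c$. So (1) follows from Lemma~\ref{L:cyclic}, applied to these two loops, and from the choice of~$h_0$.

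Lift the embedding of~$L$, and let $\Lambda$ be the lift of the loop~$c$ through the vertex~$\tilde v$. The translates of~$\Lambda$ are pairwise equal or disjoint. For generic~$\gamma$, the edge with label~$\gamma$ joins~$\tilde v$ to the vertex $\gamma\tilde v$ of $\gamma\Lambda\ne\Lambda$. Its interior avoids all these translates. Extend this edge along the forward half of~$\gamma\Lambda$, to get a path converging to~$\gamma c^+$.

If $\gamma c^+\ne\gamma'c^+$, then the paths of $\gamma$ and~$\gamma'$ and the two halves of~$\Lambda$ meet only at~$\tilde v$. They therefore leave~$\tilde v$ in the order of their limit points. This proves the first part of~(2), and locates~$c^{-1}$ among the generic labels.

If $\gamma c^+=\gamma'c^+$, then $\gamma^{-1}\gamma'$ lies in the stabilizer of~$c^+$. By (S1), either $c$ generates this stabilizer, or $c$ is the square of an orientation-reversing generator. In the latter case, all labels preserve orientation, by the choice of~$h_0$. In both cases $\gamma^{-1}\gamma'$ is a power of~$c$, say $c^k$ with $k>0$. Extend the edge of~$\gamma$ backward along~$\gamma\Lambda$, and the edge of~$\gamma'$ forward. These two paths meet only at~$\tilde v$, and they converge to $\gamma c^-$ and~$\gamma c^+$. This proves~(2).

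Finally, suppose that $c^2$ is a label, and that its edge from~$\tilde v$ lies to the left of~$\Lambda$; the other case is symmetric. Its lifts starting at $c^{-2}\tilde v$, $c^{-1}\tilde v$, and~$\tilde v$ bound, with~$\Lambda$, three disks: on the left, on the right, and on the left. No generic edge can enter these disks from~$\tilde v$, because the translate of~$\Lambda$ at its other end could not leave them. So all generic labels lie on the left, between $c^2$ and~$c^{-2}$.
\end{proof}

We write $\prec$ for the order on generic labels described in~(2). It can be evaluated locally:

\begin{lemma}\label{L:keys}
Let the attached leaves of~$Y^*$ be the generic half-edges, and consider a coherent family of $O(1)$ selections. In $O(m+n)$ time we can sort, at each vertex~$x$, the leaves selected by the children of~$x$. If $\delta$ can be untangled, then they are sorted according to~$\prec$, with ties exactly between equal labels.
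\end{lemma}
\begin{proof}
Choose $\eta\in\{a^+,a^-,b^+\}$ distinct from $c^+$ and~$c^-$. Let $A$ be the smallest closed arc of $\partial\cH\setminus\{c^-\}$ that contains $c^+$, $\eta$, and~$c\eta$. In a coordinate where $c^-=\infty$ and $c^+=0$, the element~$c$ acts as $t\mapsto\theta t$ with $0<|\theta|<1$. Hence $cA\subset A$ and $\eta\notin cA$.

Apply Lemma~\ref{L:local} with the anchors $c^+,c^-,\eta,c\eta$. For a label~$\gamma$ selected by a child of~$x$, let $\nu(\gamma)$ be the number of distinct points listed at~$x$ that lie in~$\gamma A$. It is read off the ranks in constant time. If $\gamma'=\gamma c^k$ with $k>0$, then $\gamma'A\subset\gamma A$ and $\gamma\eta\in\gamma A\setminus\gamma'A$, so $\nu(\gamma')<\nu(\gamma)$.

We sort first by the position of~$\gamma c^+$ for~$<$. We break ties by decreasing~$\nu$ if $\gamma c^-<\gamma c^+$, and by increasing~$\nu$ otherwise. By Lemma~\ref{L:order}(2), this is the order~$\prec$.
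\end{proof}

\subsection{Proof of Proposition~\ref{P:candidate}}

\begin{proof}[Proof of Proposition~\ref{P:candidate}]
By Lemma~\ref{L:local}, we find the half-edges with labels $c^{\pm1}$ and~$c^{\pm2}$, and the half-edges with left or right generic labels. It remains to group the generic half-edges by label and to sort the groups. Delete from~$Y^*$ the nodes with no generic leaf below them.

Suppose that an untangling exists. By Lemmas~\ref{L:bundle} and~\ref{L:order}, it orders the children of every node so that the labels of the leaves are non-decreasing for~$\prec$. Call this the \emph{true order}. Call a node \emph{pure} if all leaves below it have the same label. We apply Lemma~\ref{L:keys} three times.

\emph{First round.} Use one selection~$\lambda_1$, obtained by choosing an arbitrary child of each node. From the result, we determine the pure nodes and define a selection~$\lambda_2$, bottom-up:
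\begin{itemize}
\item if $\lambda_1(y)$ and $\lambda_1(x)$ have different labels for some child~$y$ of~$x$, put $\lambda_2(x)=\lambda_1(y)$;
\item otherwise, if some child~$y$ is not pure, put $\lambda_2(x)=\lambda_2(y)$;
\item otherwise $x$ is pure, and we put $\lambda_2(x)=\lambda_1(x)$.
\end{itemize}
By induction, $\lambda_1(x)$ and $\lambda_2(x)$ have the same label exactly when $x$ is pure. The family $\{\lambda_1,\lambda_2\}$ is coherent.

\emph{Second round.} Use $\lambda_1$ and~$\lambda_2$. Sort the children~$y$ of each node by the pair formed by the smaller and the larger of the labels of $\lambda_1(y)$ and~$\lambda_2(y)$. If $y$ precedes~$y'$ in the true order, then no label below~$y$ is larger than a label below~$y'$. So the pair of~$y$ is at most that of~$y'$, with equality only if both are pure with the same label. Our order thus differs from the true one only by permutations of pure siblings with equal labels. In particular, the labels of the leaves are now non-decreasing.

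\emph{Third round.} Use the selections that give the first and the last leaf below each node. Two consecutive leaves are the last leaf of some node and the first leaf of its next sibling, so we learn whether their labels are equal.

We now know the partition of the essential half-edges by label, and Lemma~\ref{L:order}(3) gives~$\sigma$. The only ambiguity arises when $c^2$ is a label and there is no generic label. Then both possible orders are realized, by Lemma~\ref{L:cyclic}. We compute a $\sigma$-layout of each component by Lemma~\ref{L:layout}, and let $\rho$ be the resulting rotation system. If $\delta$ can be untangled, then by Lemma~\ref{L:bundle} these layouts exist and some untangling realizes~$\rho$.
\end{proof}

\section{Verifying a rotation system: Proof of Theorem~\ref{T:hyp}}\label{S:verify}

We still assume that $\chi(S)<0$, and now all components are essential. Given a rotation system~$\rho$, let $N$ be the thickening of~$G$, with a disk glued along each boundary curve that is contractible under~$\delta$. The drawing extends to a map $f:N\to S$, which is unique up to homotopy since $S$ is aspherical. No component of~$N$ is a disk, a sphere, or a projective plane.

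If an untangling realizes~$\rho$, then $f$ is homotopic to an embedding. Indeed, the contractible boundary curves of a regular neighborhood bound disks, and these disks contain no essential component.

\begin{proposition}\label{P:verify}
There is an $O(m+n)$-time test that accepts~$\rho$ whenever some untangling realizes it, and that accepts only if $f$ is homotopic to an embedding.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:hyp}, assuming Proposition~\ref{P:verify}]
Compute $\rho$ by Proposition~\ref{P:candidate}, and test it. If $\delta$ can be untangled, then $\rho$ is realized and the test accepts. If the test accepts, then an embedding homotopic to~$f$ restricts to an untangling of~$G$.
\end{proof}

\subsection{Embedding closed curves}

Let $S$ be orientable, and push the drawing into the triangulation~$T$ of Lemma~\ref{L:convert}. It is known that strongly reduced closed walks can be put in minimal position by a perturbation~\cite{CDD,D24}. When there is no crossing, sorting finds this perturbation.

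\begin{lemma}\label{L:curves}
Consider non-trivial strongly reduced closed walks of total length~$n$. In $O(m+n)$ time, we can group those that are equal up to rotation and reversal. In the same time, we can either perturb one walk per group into a family of disjoint simple closed curves, or correctly report that the walks are not homotopic to disjoint simple closed curves.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{L:words} to the cyclic turn sequences of the walks and of their reversals. Two positions start the same infinite walk exactly when they have the same half-edge and the same turn sequence. This detects the equal walks, of which we keep one. It also detects the proper powers, which we reject by (S1).

Give each edge of~$T$ a direction. Arrange the strands along it from left to right, by increasing turn sequence in this direction. Connect the strands by chords in a disk around the vertex, and check in linear time that no two chords cross.

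We must show that this check succeeds if the walks can be made simple and disjoint. Two chords correspond to two distinct lifts $\ell,\ell'$ through~$\tilde o$. By Lemma~\ref{L:line}, their four limit points are distinct. By (R1), their intersection is a finite path. If $\ell'$ arrived on one side of~$\ell$ and left on the other, then their limit points would alternate, and no homotopy could separate them. So $\ell'$ arrives and leaves on the same side of~$\ell$. On each common edge, our rule places $\ell'$ on that side, whichever direction the edge was given. Hence the chords do not cross.
\end{proof}

\subsection{Orientable surfaces}

\begin{proof}[Proof of Proposition~\ref{P:verify} when $S$ is orientable]
The rotation system orients~$N$. Direct each boundary walk~$C$ of the thickening so that the thickening lies on its left. These walks have total length~$O(n)$. By (R3), compute $W_C$ and~$P_C$ with $C\simeq P_CW_C\bar P_C$. This tells us which walks are contractible, so we know~$N$.

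Apply Lemma~\ref{L:curves} to the non-trivial walks~$W_C$, and reject if it fails. Otherwise, cut~$S$ along the resulting curves into \emph{pieces}. The overlay has size $O(m+n)$. From it we obtain, for each piece, its boundary, its Euler characteristic, and the number of triangles of~$T$ whose centers it contains.

Each boundary curve~$C$ of~$N$ \emph{designates} the left side of the directed curve corresponding to~$W_C$. Let $N_1,\dots,N_q$ be the components of~$N$ that are not annuli. We accept if there are distinct pieces $R_1,\dots,R_q$ such that, for each~$i$:
\begin{itemize}
\item[(V1)] designation is a bijection from the boundary curves of~$N_i$ to those of~$R_i$, and $\chi(N_i)=\chi(R_i)$;
\item[(V2)] the number of triangles in~$R_i$ equals $-\sum_C\area(CP_C\bar W_C\bar P_C)$, where $C$ ranges over all boundary walks of the component of the thickening contained in~$N_i$.
\end{itemize}
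The only possible~$R_i$ is determined by one boundary curve of~$N_i$, or is~$S$ if $N_i$ is closed. So the test takes linear time, by Lemma~\ref{L:area}.

To interpret (V2), deform~$f$ in a collar of each boundary curve, using~$P_C$, so that this curve maps to~$W_C$. The thickening maps into the edges of~$T$. The glued disks and the collars contribute the terms of the sum. So the right-hand side of (V2) is the total signed number of triangles covered by~$N_i$.

Suppose that the test accepts. By (V1), $N_i$ is homeomorphic to~$R_i$. Replacing each~$R_i$ with~$N_i$ thus gives a closed connected oriented surface~$M$ homeomorphic to~$S$. Define $F:M\to S$ as the deformed map~$f$ on the~$N_i$. On the other pieces, let $F$ be the inclusion followed by the collapse of a neighborhood of the edges of~$T$ onto these edges. By (V2), the total signed number of triangles covered by~$F$ is the number of triangles of~$T$. So $F$ has degree one, and is therefore $\pi_1$-surjective. By (S3), it is homotopic to a homeomorphism. Shrink the~$N_i$ slightly inside~$M$, and insert the annular components of~$N$ along the gluing curves. The homeomorphism then gives an embedding of~$N$ homotopic to~$f$.

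Conversely, suppose that an untangling realizes~$\rho$. Then $f$ is homotopic to an orientation-preserving embedding, so Lemma~\ref{L:curves} succeeds. By (S2), after an isotopy and the addition of collars, the~$N_i$ are distinct pieces, and (V1) holds. The inclusion of~$R_i$ is homotopic to the deformed map~$f$ on~$N_i$. During this homotopy, each boundary curve returns to its position and sweeps a torus. A map from a torus to~$S$ has degree zero, since the abelian subgroups of~$\pi$ are cyclic. So (V2) holds.
\end{proof}

\subsection{Non-orientable surfaces}

\begin{proof}[Proof of Proposition~\ref{P:verify} when $S$ is non-orientable]
Lift $G$, $\delta$, and~$\rho$ to the orientation cover~$\hat S$. The associated map $\hat f:\hat N\to\hat S$ is the pullback of~$f$, and $\hat N$ is the orientation cover of~$N$. Run the orientable test on it. Each component of~$N$ that is a Möbius band lifts to one annulus. We additionally reject if two such annuli have homotopic cores, up to reversal; Lemma~\ref{L:curves} detects this.

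An untangling that realizes~$\rho$ lifts to~$\hat S$, so it passes the first test. It also passes the second. Otherwise the cores of two disjoint Möbius bands would be homotopic to odd powers of the same one-sided geodesic, and their intersection number would be odd.

Conversely, suppose that both tests accept, so that $\hat f$ is homotopic to an embedding. No component of~$\hat N$ is a torus. So each component of~$N$ is an annulus, a Möbius band, or a surface~$N_i$ with $\chi(N_i)<0$.

The map~$f$ is injective on $\pi_1(N_i)$. Indeed, its kernel consists of orientation-preserving elements, and on these it is injective by (S2) applied in~$\hat S$. Let $K_i$ be the convex core of $\cH/f_*\pi_1(N_i)$. The restriction of~$f$ is homotopic to a homotopy equivalence $N_i\to K_i$ followed by the local isometry $K_i\to S$.

Now replace the boundary curves of the embedded surface~$\hat N$ with geodesics. Each annulus collapses to a simple closed geodesic. The other components become the orientation covers~$\hat K_i$ of the~$K_i$. Their interiors are embedded, pairwise disjoint, and disjoint from the geodesics of the annuli. Those geodesics are pairwise equal or disjoint.

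The map $\hat K_i\to\hat S$ is the pullback of $K_i\to S$. Hence the interiors of the~$K_i$ are embedded and pairwise disjoint in~$S$. Likewise, the cores of the annuli and Möbius bands of~$N$ are homotopic to powers of simple closed geodesics, which are pairwise equal or disjoint and avoid these interiors. Boundary curves are two-sided, so they lift homeomorphically. The bijection between the boundary curves of $\hat N_i$ and~$\hat K_i$ therefore descends to one between those of $N_i$ and~$K_i$. By (S3), $N_i\to K_i$ is homotopic to a homeomorphism.

It remains to place the annuli and the Möbius bands. Their lifted cores are primitive in~$\hat S$, by (S1). So the core of a Möbius band goes once around a one-sided geodesic. The core of an annulus goes once around a two-sided geodesic or twice around a one-sided one. By the second test, each geodesic carries at most one Möbius band. Shrink the~$K_i$ slightly, to free a tubular neighborhood of each of these geodesics. In it, place the Möbius band, if any, along the geodesic, and the annuli parallel to the boundary. This gives an embedding homotopic to~$f$.
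\end{proof}

\section{Proof of Theorem~\ref{T:main} for the remaining surfaces}\label{S:rest}

On the sphere and the disk, the problem is planarity testing.

\subsection{Surfaces with boundary}

Let $S$ have non-empty boundary and not be a disk. Glue a one-holed torus to each boundary component, by adding two loops to~$H$ in each marked face. The resulting closed surface~$S'$ has $\chi(S')<0$, and $\pi_1(S)$ injects into $\pi_1(S')$. The cover of~$S'$ corresponding to $\pi_1(S)$ is $S$ with open collars attached. An untangling in~$S'$ lifts to this cover together with its homotopy. So it yields an untangling in~$S$ with the same rotation system. The converse is clear, and Theorem~\ref{T:hyp} applies.

\subsection{The torus and the Klein bottle}

Here $\pi=\langle a,b\mid bab^{-1}=a^{\pm1}\rangle$. The system of loops gives each edge of~$H$ as a word of bounded length in $a$ and~$b$. We compute every label in the form $a^ib^j$, with $|i|,|j|=O(n)$, in constant time per edge of the drawing. We group equal labels and discard the inessential components.

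\emph{Some component has a set of labels not of a form given in Lemma~\ref{L:cyclic}.} In an untangling, its labels generate a non-cyclic group. Its neighborhood, with disks added as in that lemma, is then all of~$S$. Otherwise this subsurface would have negative Euler characteristic, while no complementary component is a disk. So this must be the only essential component, and $L$ must be cellularly embedded. By Euler's formula, $L$ has at most three loops. We reject if there is another essential component or if $L$ has more loops.

We try each of the $O(1)$ cyclic orders~$\sigma$. Gluing a disk to each boundary curve of the thickening of~$L$ gives a closed surface~$M$. We keep~$\sigma$ if $\chi(M)=0$, all these boundary curves are contractible in~$S$, and the labels generate~$\pi$. The last condition is tested in $O(\log n)$ time. It says that the generated subgroup contains an orientation-reversing element if $\pi$ does, and contains the orientation-preserving subgroup $\cZ^2$. For the latter, take $O(1)$ Schreier generators and compute the greatest common divisor of their $2\times2$ determinants.

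These conditions are necessary. They are also sufficient for $L$ to be untangled with the order~$\sigma$ or its reverse, by (S3). Indeed, $M$ is orientable exactly when $S$ is, and the map $M\to S$ is $\pi_1$-surjective. Reversing~$\sigma$ does not affect the existence of a layout. By Lemma~\ref{L:bundle}, it therefore suffices to apply Lemma~\ref{L:layout} to each order that we keep.

\emph{All components have labels as in Lemma~\ref{L:cyclic}.} Each must have a layout for the order given by that lemma. It can then be embedded in any neighborhood of a simple closed curve homotopic to its generator~$c$. It remains to decide whether these generators can be represented by disjoint simple closed curves. On the torus, they must all be equal, up to sign, to one primitive vector. On the Klein bottle, by the classification of its simple closed curves~\cite{Lick}, there are two possibilities. Either they all equal~$a^{\pm1}$, or each is $b^{\pm2}$ or~$a^ib^{\pm1}$, with at most one of the form $a^ib^{\pm1}$ for each parity of~$i$.

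\subsection{The projective plane}

Labels now lie in $\cZ/2$. Two non-contractible closed curves always intersect, so we may assume that there is exactly one essential component. Define~$G_0$ as in Section~\ref{S:bundles}.

In an untangling, contract~$Y$ and enclose the contractible loops in a disk, as in Lemma~\ref{L:bundle}. Any two essential loops must cross at the vertex. So the terminals appear in an \emph{antipodal} order $h_1\dots h_k\bar h_1\dots\bar h_k$. Conversely, a disk embedding of~$G_0$ with an antipodal order extends across a Möbius band to an embedding with the right labels. We must therefore find an antipodal order in the tree of (Q1).

Intersect this tree with its image under $h\mapsto\bar h$. No antipodal order is lost. The set of remaining orders is invariant under $h\mapsto\bar h$, so this involution extends to an automorphism of the resulting tree. The automorphism fixes the center~$\mu$ of the tree, which is a node or the midpoint of an edge.

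Suppose that an antipodal order exists. No proper interval of it is invariant under the involution. So the branches at~$\mu$ are exchanged in pairs, and if $\mu$ is a Q-node, paired branches are opposite. We check these two conditions. If they hold, choose one branch in each pair, the chosen branches being consecutive if $\mu$ is a Q-node. Order their leaves in any permitted way, and order the other half by the involution. This is an antipodal order represented by the tree. The proof of Theorem~\ref{T:main} is complete.

\section{Piecewise linear drawings in the punctured plane}\label{S:plane}

\begin{proof}[Proof of Theorem~\ref{T:plane}]
After a symbolic shear, each obstacle has an abscissa different from those of the other obstacles and of the vertices and bends of the drawing. Sort the obstacles by abscissa, and draw a vertical ray downward from each. The complement of these rays is simply connected. So the homotopy class of the drawing is determined by its crossings with the rays, which define a drawing in a planar bouquet of $p$ loops, all of whose faces are marked. A segment crosses the rays in the order of their abscissae, so its crossings are listed in $O(p)$ time. The new drawing has size $O(pn)$, and we apply Theorem~\ref{T:main}.
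\end{proof}

\end{document}
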